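\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
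\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The equality case of Hardy's uncertainty principle]{The equality case of Hardy's uncertainty principle for quadratic forms of arbitrary signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If a function and its Fourier transform are bounded by a polynomial times the standard Gaussian, then the function is a polynomial times that Gaussian. This is the equality case of Hardy's uncertainty principle. Demange studied the same problem for the weight $e^{-\pi|q|}$, where $q$ is an indefinite quadratic form. For the Lorentz form he showed that all solutions come from averages of Gaussians, and the other signatures remained open. We obtain the following results. (1) In every signature, the solutions are exactly the finite sums of averages of Gaussians, acted on by differential operators with polynomial coefficients. (2) For two different forms, possibly degenerate, that admit a Gaussian solution, the same description holds along the critical directions, and these decouple from the remaining ones. (3) The description extends to metaplectic operators, and hence to Schr\"odinger evolutions with quadratic Hamiltonians.
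\end{abstract}

\maketitle

\section{Introduction}
Hardy's uncertainty principle \cite{Hardy} determines how fast a function and its Fourier transform
$\hat f(\xi)=\int f(x)e^{-2\pi i\xi\cdot x}dx$ can decay simultaneously, and it identifies the functions that reach this rate. We are concerned with the second assertion. In dimension $d$ it reads as follows, see \cite{BDJ,Demange}.

\begin{theorem}\label{thmHardy}
Let $f\in\cS'(\rd)$. If $e^{\pi|x|^2}f$ and $e^{\pi|\xi|^2}\hat f$ are tempered, then $f(x)=P(x)e^{-\pi|x|^2}$ for some polynomial $P$.
\end{theorem}

We refer to \cite{FM,FV} for the history of the subject. In higher dimension it is natural to replace $|x|^2$ with an arbitrary quadratic form. This program is presented in the survey of Bonami and Demange \cite{BD} and developed in Demange's memoir \cite{Demange}. For real symmetric matrices $M,N$, write $q_M(x)=Mx\cdot x$ and, following \cite{Demange}, set
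\begin{equation}\label{defG}
\cG(M)=\{f\in\cS'(\rd): e^{\pm\pi q_M}f\in\cS'(\rd)\},\qquad
\cG(M,N)=\{f\in\cG(M):\hat f\in\cG(N)\}.
\end{equation}
Both signs are required. The space $\cG(M,N)$ contains every function that satisfies, for some $n$,
\begin{equation}\label{pointwise}
|f(x)|\lesssim(1+|x|)^ne^{-\pi|q_M(x)|},\qquad |\hat f(\xi)|\lesssim(1+|\xi|)^ne^{-\pi|q_N(\xi)|}.
\end{equation}
When the forms are indefinite, no decay is imposed along their null cones, and many more solutions appear.

\begin{example}
Let $q_M(x)=q_N(x)=2x_1x_2$. Each Gaussian $e^{-\pi(tx_1^2+x_2^2/t)}$, $t>0$, satisfies \eqref{pointwise} with $n=0$. So does its average with respect to any finite measure in $t$. The singular distribution $\delta\otimes1$ also belongs to $\cG(M,N)$.
\end{example}

The analogue of Theorem \ref{thmHardy} in signature $(k,l)$ is the case $M=N=I_{k,l}=\diag(I_k,-I_l)$, with $d=k+l$. The Gaussian solutions are parametrized by the matrix ball
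$\Omega_{k,l}=\{U\in\bR^{k\times l}:\|U\|<1\}$, see Lemma \ref{lemAllGauss}. With a convenient normalization, they are
\begin{equation}\label{gammaU}
\gamma_U(x)=\frac{2^{d/4}\,e^{-\pi (I-W_U)(I+W_U)^{-1}x\cdot x}}{\det(I-U^TU)^{1/2}},\qquad
W_U=\begin{pmatrix}0&U\\U^T&0\end{pmatrix}.
\end{equation}
The space $\cG(M,N)$ is stable under differential operators with polynomial coefficients. The question is whether these operators and averaging produce all of its elements from the Gaussians. Demange \cite{Demange} proved that they do for the Lorentz form, that is, for $\min\{k,l\}=1$. To the best of our knowledge, the problem has remained open in every signature with $k,l\geq2$. Our first result settles it.

\begin{theorem}\label{thmIntro}
Let $k,l\geq0$ and $d=k+l\geq1$. A tempered distribution $f$ belongs to $\cG(I_{k,l},I_{k,l})$ if and only if
\begin{equation}\label{reprIntro}
f=\sum_{j=1}^J P_j(x,\partial)\int_{\Omega_{k,l}}\gamma_U\,u_j(U)\,dU,
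\end{equation}
where the $P_j$ are differential operators with polynomial coefficients and $u_j\in L^2(\Omega_{k,l})$.
\end{theorem}

If $kl=0$, the ball is a point, to which we give unit mass, and we recover Theorem \ref{thmHardy}. In general \eqref{reprIntro} applies to all functions satisfying \eqref{pointwise}. It also represents the singular solutions, although it only uses non-degenerate Gaussians.

Hardy's principle has also been extended to a metaplectic operator $\hat S$, whose symplectic projection has blocks
\begin{equation}\label{blockS}
S=\begin{pmatrix}A&B\\C&D\end{pmatrix}.
\end{equation}
Dias, de Gosson and Prata \cite{DGP} treated invertible $B$, and Cordero, Giacchi and Malinnikova \cite{CGM} treated all $B\neq0$. See \cite{CGP,CGM2} for later developments. In \cite{CGM} the matrices $M,N$ are positive-semidefinite, and the solutions are described when all non-zero eigenvalues of $MB^TNB$ are equal to $1$. The idea there is to view $\hat S$ as a partial Fourier transform, to apply Hardy's theorem on each fibre, and to keep the other variables as parameters.

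We use this idea twice: first to pass from $\hat S$ to the Fourier transform, and then to isolate the eigenspaces of $MB^TNB$ for the eigenvalues $1$ and $-1$. We call these the \emph{critical directions}. The outcome is our main result, Theorem \ref{main}, of which Theorem \ref{thmIntro} is a special case. It allows $M$ and $N$ to be indefinite and degenerate, and its spectral hypothesis is equivalent to the existence of a Gaussian solution. It states that the solutions have the form \eqref{reprIntro} along the critical directions, with coefficients $u_j$ that take values in the solution space of the remaining variables.

Let us indicate what is borrowed in the proof and what is new. The passage to the Bargmann transform and the use of its hyperbolic dilations follow Demange's method. We prove these facts in the form we need, and claim no novelty for them when $M=N=I_{k,l}$. They lead to a function of exponential type on the cone of complex $k\times l$ matrices of rank at most one. In the Lorentz case this cone is the whole space, and the Paley--Wiener theorem applies. For $k,l\geq2$ it is a singular algebraic variety. The growth of the function on this variety is governed by the support function of $\Omega_{k,l}$, which allows us to apply the extension theorem of Ehrenpreis and Palamodov. This is the first new step. The second is a reversal of signs (Lemma \ref{lemFlip}), which separates the critical directions from the others. It was suggested by the unipotent model of the crown domain \cite{KO}, but the proof is elementary.

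{\bf Outline.} Section \ref{secPrel} fixes the notation and recalls the results we quote. In Section \ref{secNF} the problem is reduced to a normal form. The main theorem is stated and proved in Section \ref{secMain}, which ends with examples, and Section \ref{secDyn} gives its dynamical version. The lemmas of linear algebra are proved in the Appendices.

\section{Notation and preliminaries}\label{secPrel}

\subsection{Linear algebra notation}
We write $\Sym(d,\bR)$ for the real symmetric matrices, $R(E)$ for the range of $E$, and $\oplus$ for block diagonal sums. The product $z\cdot w=\sum z_jw_j$ is bilinear, also on $\bC^d$, and $\la z\ra=(1+|z|^2)^{1/2}$. The letters $a,b$ denote the real and imaginary parts of $z$. The operator norm is $\|\cdot\|$. The trace norm of a real $k\times l$ matrix is
\begin{equation}\label{tracenorm}
\|X\|_*=\max_{\|U\|\leq1}\tr(U^TX),
\end{equation}
so it is the support function of $\Omega_{k,l}$. A square matrix $T$ is \emph{power bounded} if $\sup_{j\geq0}\|T^j\|<\infty$. Equivalently, its eigenvalues lie in the closed unit disc and those of modulus one are semisimple. A \emph{Gaussian} is a function $e^{-\pi Zx\cdot x}$ with $Z$ complex symmetric and $\re Z>0$.

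\subsection{Metaplectic operators}
Each symplectic matrix $S$ is the projection of a metaplectic operator $\hat S$, which is unique up to a constant phase and acts on $\cS'(\rd)$. Products of matrices correspond to products of operators, see \cite{Folland}. We use the conventions of \cite{CGM}. Thus $\mathfrak p_Qf=e^{i\pi q_Q}f$ and $\mathfrak T_Ef=|\det E|^{1/2}f(E\,\cdot)$ have the projections
\[
V_Q=\begin{pmatrix}I&0\\Q&I\end{pmatrix},\qquad \cD_E=\begin{pmatrix}E^{-1}&0\\0&E^T\end{pmatrix}.
\]
The Fourier transform $\cF_r$ in the first $r$ variables has a projection $\Pi_r$ with first block row $(0_r\oplus I_{d-r},\,I_r\oplus0_{d-r})$. If two symplectic matrices $S_1,S_2$ have the same first block row, then $S_1S_2^{-1}$ has first block row $(I,0)$, so that $S_1=V_QS_2$ for some $Q\in\Sym(d,\bR)$.

\subsection{Spaces of distributions}
The pairing $\la f,\psi\ra$ is bilinear. On $\cS(\rd)$ we use the Hilbert norms
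$\|\psi\|_n^2=\sum_{|\alpha|+|\beta|\leq n}\|x^\alpha\partial^\beta\psi\|_{L^2}^2$, and we denote the dual norms by $\|\cdot\|_{-n}$. Products such as $e^{\pi q}f$ are taken in $\cD'(\rd)$. If $f$ and $e^{\pi q}f$ are tempered, and $\psi$ and $e^{\pi q}\psi$ are Schwartz functions, then $\la e^{\pi q}f,\psi\ra=\la f,e^{\pi q}\psi\ra$ by truncation.

Let $q$ be a convex combination of finitely many real quadratic forms $q_j$. The function $\sigma=e^{\pi q}/\sum_je^{\pi q_j}$ satisfies $|\partial^\alpha\sigma|\lesssim\la x\ra^{|\alpha|}$, uniformly in $q$. Hence
\begin{equation}\label{convex}
\|e^{\pi q}f\|_{-n}\lesssim\sum_j\|e^{\pi q_j}f\|_{-n}.
\end{equation}
We denote by $\cG^n(M,N)$ the space of those $f$ for which
\[
\|f\|_{\cG^n}^2=\sum_\pm\Big(\|e^{\pm\pi q_M}f\|_{-n}^2+\|e^{\pm\pi q_N}\hat f\|_{-n}^2\Big)<\infty .
\]
It is a separable Hilbert space, continuously embedded in $\cS'(\rd)$ by \eqref{convex}, and $\cG(M,N)=\bigcup_n\cG^n(M,N)$. In dimension zero we set $\cG^n=\bC$. For a metaplectic operator we define
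\[
\cG_S(M,N)=\{f\in\cG(M):\hat Sf\in\cG(N)\}.
\]

The space $\cG(M)$ is invariant under chirps $\mathfrak p_Q$ and under differential operators with polynomial coefficients. Consequently, $\cG(M,N)$ is invariant under the latter. Moreover,
\begin{equation}\label{rescale}
\mathfrak T_E\,\cG(M,N)=\cG(E^TME,\,E^{-1}NE^{-T}).
\end{equation}

\subsection{The Bargmann transform}
The map
\[
\cB f(z)=2^{d/4}\big\la f,\,e^{2\pi x\cdot z-\pi|x|^2-\frac\pi2z\cdot z}\big\ra
\]
is a bijection from $\cS'(\rd)$ onto the space of entire functions that are $O(\la z\ra^ne^{\pi|z|^2/2})$ for some $n$, see \cite{Bargmann}. We have
\begin{equation}\label{Bprop}
\cB\hat f(z)=\cB f(-iz),\qquad \cB\big[(x_j-\tfrac1{2\pi}\partial_j)f\big](z)=z_j\cB f(z).
\end{equation}
A Gaussian integral gives
\begin{equation}\label{Bgamma}
\cB\gamma_U(z_1,z_2)=e^{\pi z_1\cdot Uz_2},\qquad z_1\in\bC^k,\ z_2\in\bC^l.
\end{equation}
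In particular, $\widehat{\gamma_U}=\gamma_{-U}$, and the family $\{\gamma_U\}$ is bounded in $\cS'$. Therefore the integrals in \eqref{reprIntro} converge in $\cS'$.

\subsection{Extension from algebraic varieties}
We quote the following case of the extension theorem with bounds that underlies the Ehrenpreis--Palamodov fundamental principle. See \cite[Chapter IV]{Ehrenpreis}, \cite{Palamodov}, \cite[Chapter 8]{Bjork} and \cite[Section 7.7]{HormanderCV}.

\begin{theorem}\label{thmEP}
Let $\mathcal V\subseteq\bC^\nu$ be an irreducible algebraic variety, let $H$ be the support function of a compact convex subset of $\bR^\nu$, and let $n\geq0$. There are constants $c,n'$ with the following property. If $\Psi_0$ is entire and $|\Psi_0(\zeta)|\leq\la\zeta\ra^ne^{H(\re\zeta)}$ on $\mathcal V$, then there is an entire function $\Psi$ such that $\Psi=\Psi_0$ on $\mathcal V$ and
\[
|\Psi(\zeta)|\leq c\la\zeta\ra^{n'}e^{H(\re\zeta)},\qquad\zeta\in\bC^\nu.
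\]
\end{theorem}

\section{Reduction to a normal form}\label{secNF}
In this section $\hat S$ has the projection \eqref{blockS}, and $M,N\in\Sym(d,\bR)$ satisfy
\begin{equation}\label{compat}
\ker(B)\subseteq\ker(M),\qquad R(N)\subseteq R(B).
\end{equation}
These conditions are void if $B$ is invertible. In \cite{CGM} they are assumed with equalities.

\subsection{Metaplectic operators as partial Fourier transforms}
The next statement is a variant of the fibration formula of \cite[Section 3]{CGM}, which is based on \cite{MO}. We need orthogonal complements of the fibres, whereas \cite{CGM} uses oblique ones, so we include the proof.

\begin{proposition}\label{propFibre}
There are $Q,M',N'\in\Sym(d,\bR)$ and an orthogonal matrix $O$ such that $\mathfrak p_Q\mathfrak T_O$ maps $\cG_S(M,N)$ onto $\cG(M',N')$, and $M'N'=O^TMB^TNBO$.
\end{proposition}

\begin{proof}
Let $r=\rank B$. Choose an orthogonal matrix $O=(V\,|\,V')$ whose first $r$ columns span $\ker(B)^\perp$. Put $E=(BV\,|\,V'')$, where the columns of $V''$ are a basis of $R(B)^\perp$. The first block row $(A',B')$ of $S'=\cD_ES\cD_O^{-1}$ has $B'=E^{-1}BO=I_r\oplus0$. Since $A'B'^T$ is symmetric,
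\[
A'=\begin{pmatrix}A_{11}&A_{12}\\0&A_{22}\end{pmatrix},\quad A_{11}=A_{11}^T.
\qquad\text{Set}\quad Q=\begin{pmatrix}A_{11}&A_{12}\\A_{12}^T&0\end{pmatrix}.
\]
The first block row of $S'V_{-Q}$ is $(0\oplus A_{22},I_r\oplus0)$. It has rank $d$, so $A_{22}$ is invertible. After replacing $V''$ with $V''A_{22}$, we may assume that $A_{22}=I$. Then $S'V_{-Q}=V_{Q'}\Pi_r$ for some $Q'$, that is,
\[
\mathfrak T_E\hat Sf=c\,\mathfrak p_{Q'}\cF_rg,\qquad g=\mathfrak p_Q\mathfrak T_Of,\quad|c|=1.
\]
By \eqref{compat},
\[
M':=O^TMO=V^TMV\oplus0,\qquad N':=E^TNE=V^TB^TNBV\oplus0=O^TB^TNBO.
\]
Thus $f\in\cG_S(M,N)$ if and only if $g\in\cG(M')$ and $\cF_rg\in\cG(N')$. The form $q_{N'}$ does not depend on the last $d-r$ variables, so the Fourier transform in these variables preserves $\cG(N')$. Hence the second condition is equivalent to $\hat g\in\cG(N')$.
\end{proof}

\subsection{The critical directions}
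We say that a pair $(M,N)$ is in \emph{normal form} if
\begin{equation}\label{NF}
M=I_{k_1,k_2}\oplus I_{k_3,k_4}\oplus M_0,\qquad N=I_{k_1,k_2}\oplus(-I_{k_3,k_4})\oplus N_0,
\end{equation}
where $\|M_0\|,\|N_0\|\leq1$ and neither $1$ nor $-1$ is an eigenvalue of $M_0N_0$. Any of the blocks may be absent. Accordingly, we write
\[
x=(x',x_0),\qquad x'=(x_1,x_2,x_3,x_4),\qquad x_j\in\bR^{k_j}\quad(1\le j\le4),
\]
and similarly for $z\in\bC^d$. Combining Proposition \ref{propFibre} with \eqref{rescale} and Lemma \ref{lemNF}, we obtain:

\begin{corollary}\label{corNF}
The space $\cG_S(M,N)$ contains a Gaussian if and only if $MB^TNB$ is power bounded. In this case there are $Q\in\Sym(d,\bR)$ and $E\in\GL(d,\bR)$ such that $\mathfrak p_Q\mathfrak T_E$ maps $\cG_S(M,N)$ onto the space $\cG$ of a pair in normal form. The product of the two matrices of that pair is similar to $MB^TNB$.
\end{corollary}

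In particular, $k_1+k_2$ and $k_3+k_4$ are the multiplicities of the eigenvalues $1$ and $-1$ of $MB^TNB$.

\section{The equality case}\label{secMain}

\subsection{Formulation of the main result}
Put $\Omega=\Omega_{k_1,k_2}\times\Omega_{k_3,k_4}$.

\begin{theorem}\label{main}
Let $\hat S$ be a metaplectic operator with projection \eqref{blockS}, and let $M,N\in\Sym(d,\bR)$ satisfy \eqref{compat}. Assume that $MB^TNB$ is power bounded, and let $Q$, $E$, $k_1,\dots,k_4$, $M_0$, $N_0$ be given by Corollary \ref{corNF}. Then $f\in\cG_S(M,N)$ if and only if
\begin{equation}\label{repr}
e^{i\pi Qx\cdot x}f(Ex)=\sum_{j=1}^JP_j(x',\partial_{x'})\int_\Omega\gamma_U(x_1,x_2)\,\gamma_{U'}(x_3,x_4)\,u_j(U,U';x_0)\,dU\,dU',
\end{equation}
where the $P_j$ are differential operators with polynomial coefficients and, for some $n$,
\[
u_j\in L^2\big(\Omega;\cG^n(M_0,N_0)\big),\qquad j=1,\dots,J.
\]
\end{theorem}

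Theorem \ref{thmIntro} is the case in which $\hat S$ is the Fourier transform and only the first block in \eqref{NF} is present.

\begin{remark}
The theorem makes no further claim about the factor $\cG(M_0,N_0)$. In dimension one this factor is a subcritical Hardy class. If $M_0=N_0=0$, it is the whole of $\cS'$, and it corresponds to the free coefficient in the equality case of \cite{CGM}. Pairs without a Gaussian solution are not considered in this paper.
\end{remark}

\begin{remark}
By \eqref{Bgamma}, the function $U\mapsto\gamma_U$ solves John's ultrahyperbolic equations \cite{John},
\[
(\partial_{U_{ij}}\partial_{U_{i'j'}}-\partial_{U_{ij'}}\partial_{U_{i'j}})\gamma_U=0.
\]
These are non-trivial exactly when $k,l\geq2$. In that case an average of Gaussians does not determine its density, and the density cannot be obtained by simply inverting a Laplace transform.
\end{remark}

\subsection{Gaussian decay and the Bargmann transform}
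For $K\in\Sym(d,\bR)$ with $\|K\|<1$ and $z=a+ib$, we put $p=(I+K)^{-1}a$ and
\begin{align*}
\omega_K(z)&=\frac\pi2\Big((I-K)(I+K)^{-1}a\cdot a+|b|^2\Big),\\
\varphi_{K,z}(x)&=e^{-\pi(I+K)(x-p)\cdot(x-p)+2\pi ib\cdot x}.
\end{align*}
For every $m$ there is $n$ such that
\begin{equation}\label{seminorm}
\|\varphi_{K,z}\|_m\lesssim\Big(\frac{\la z\ra}{1-\|K\|}\Big)^n.
\end{equation}
Expanding the square gives $e^{\pi q_K(x)}\varphi_{K,z}(x)=e^{-\pi p\cdot a}e^{2\pi x\cdot z-\pi|x|^2}$. Therefore
\begin{equation}\label{basic}
|\cB f(z)|=2^{d/4}e^{\omega_K(z)}\,\big|\la f,e^{\pi q_K}\varphi_{K,z}\ra\big|,\qquad f\in\cS'(\rd).
\end{equation}
We will often use the special case
\begin{equation}\label{omegablock}
\omega_{sI_{k,l}}(z_1,z_2)=\frac\pi2\Big(\tau|a_1|^2+|b_1|^2+\tau^{-1}|a_2|^2+|b_2|^2\Big),\qquad\tau=\frac{1-s}{1+s}.
\end{equation}

\begin{lemma}\label{lemChar}
Let $\|M\|\leq1$ and $f\in\cS'(\rd)$. Then $f\in\cG(M)$ if and only if, for some $n$,
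\begin{equation}\label{char}
|\cB f(z)|\lesssim\Big(\frac{\la z\ra}{1-|s|}\Big)^ne^{\omega_{sM}(z)},\qquad z\in\bC^d,\quad-1<s<1.
\end{equation}
In the ``only if'' part, the constant is $O(\sum_\pm\|e^{\pm\pi q_M}f\|_{-m})$ for any $m$ for which this sum is finite, and $n$ depends only on $m$ and $d$.
\end{lemma}

\begin{proof}
Put $f_s=e^{\pi sq_M}f$. If $f\in\cG(M)$, then $\|f_s\|_{-m}$ is bounded for $|s|\leq1$ by \eqref{convex}. Thus \eqref{char} follows from \eqref{basic} and \eqref{seminorm}.

Conversely, assume \eqref{char}. Fix $|s|<1$, put $K=sM$, and let $\psi\in C_c^\infty(\rd)$. The inversion formula for the short-time Fourier transform with window $\varphi_{K,0}$ reads
\[
\psi=\|\varphi_{K,0}\|_{L^2}^{-2}\iint c(p,b)\,\varphi_{K,z}\,dp\,db,\qquad z=(I+K)p+ib,
\]
where $c(p,b)=\int\psi\,\overline{\varphi_{K,z}}$. We claim that the integral still converges in $\cS(\rd)$ after multiplication by $e^{\pi q_K}$. Since $\psi$ has compact support, $c(p,b)$ decays rapidly in $b$, with the factor $e^{-\pi(I+K)p\cdot p+O(|p|)}$. The seminorms of $e^{\pi q_K}\varphi_{K,z}$ are bounded by polynomials in $(p,b)$ times $e^{\pi K(I+K)p\cdot p}$. The product of the two exponentials is $e^{-\pi(I-K^2)p\cdot p+O(|p|)}$, which proves the claim.

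We can therefore apply $f$ under the integral sign. We have $\|\varphi_{K,0}\|_{L^2}^{-2}\leq2^d$, so \eqref{basic} and \eqref{char} give
\[
|\la f_s,\psi\ra|\lesssim(1-|s|)^{-n}\iint|c(p,b)|\,\la(p,b)\ra^n\,dp\,db\lesssim(1-|s|)^{-m}\|\psi\|_m
\]
for some $m$ independent of $s$ and $\psi$. In the last step we used \eqref{seminorm} for the window and the continuity of the short-time Fourier transform on $\cS\times\cS$.

It remains to reach $s=\pm1$. Let $1=\sum_{j\geq1}\chi_j$ be a smooth dyadic partition of unity, with $\chi_1$ supported in $|x|\leq4$ and $\chi_j$ in $2^{j-1}\leq|x|\leq2^{j+1}$ for $j\geq2$. Put $s_j=1-4^{-j}$. The functions $\sigma_j=\chi_je^{\pm\pi4^{-j}q_M}$ have all their derivatives bounded uniformly in $j$. Hence
\[
|\la f_{\pm1},\psi\ra|\leq\sum_j|\la f_{\pm s_j},\sigma_j\psi\ra|\lesssim\sum_j4^{jm}\,2^{-j(2m+1)}\|\psi\|_{3m+1}\lesssim\|\psi\|_{3m+1}.\qedhere
\]
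\end{proof}

\subsection{Separation of the critical directions}
From now until the end of the proof of Theorem \ref{main}, the pair $(M,N)$ is in the normal form \eqref{NF}. For $t,t'\in\bC\setminus\{0\}$, let
\[
\delta_{t,t'}z=(tz_1,\,t^{-1}z_2,\,t'z_3,\,t'^{-1}z_4,\,z_0).
\]
An entire function $F$ is \emph{homogeneous of degree} $(m,m')\in\mathbb Z^2$ if $F\circ\delta_{t,t'}=t^mt'^{m'}F$. We call $f\in\cS'(\rd)$ homogeneous if $\cB f$ is. Grouping the terms of its Taylor series, we can write any entire function as $F=\sum F_{m,m'}$, with $F_{m,m'}$ homogeneous of degree $(m,m')$.

\begin{lemma}\label{lemFinite}
Every $f\in\cG(M,N)$ is a finite sum of homogeneous elements of $\cG(M,N)$.
\end{lemma}

\begin{proof}
Let $F=\cB f$. By Lemma \ref{lemChar} and \eqref{Bprop}, there is an integer $n$ such that
\begin{equation}\label{twobounds}
|F(z)|\lesssim\Big(\frac{\la z\ra}{1-|s|}\Big)^n\exp\min\{\omega_{sM}(z),\,\omega_{sN}(iz)\}.
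\end{equation}

\emph{The sum is finite.} Write $M=I_{k_1,k_2}\oplus\tilde M$, $N=I_{k_1,k_2}\oplus\tilde N$ and $z=(z_1,z_2,\tilde z)$. We regard $\tilde z$ as a parameter, and restrict it to the real subspace
\[
L=\{\tilde a+i\tilde b:\ \tilde a\perp\ker(\tilde M+I),\ \ \tilde b\perp\ker(\tilde N+I)\}.
\]
For fixed $\tilde z\in L$, both $\omega_{s\tilde M}(\tilde z)$ and $\omega_{s\tilde N}(i\tilde z)$ are bounded for $0\leq s<1$. The two kernels intersect trivially, because $1$ is not an eigenvalue of $\tilde M\tilde N$. Hence $L+iL$ is the whole space of the variable $\tilde z$, and an entire function of $\tilde z$ that vanishes on $L$ is zero.

Fix $v\in\bR^{k_1}$, $z_2\in\bC^{k_2}$ and $\tilde z\in L$. Consider the Laurent series
\[
G(t)=F(tv,t^{-1}z_2,\tilde z)=\sum_{m\in\mathbb Z}t^mF_m(v,z_2,\tilde z),\qquad F_m=\sum_{m'}F_{m,m'}.
\]
For $|t|\geq1$ we take $s=1-\frac12|t|^{-2}$ in \eqref{twobounds}, so that $\tau\asymp|t|^{-2}$ in \eqref{omegablock}. The terms containing $\tau$ or $\tau^{-1}$ are then bounded, and we get
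\[
|G(t)|\lesssim\la t\ra^{3n}\exp\Big(\frac\pi2|v|^2\min\{(\re t)^2,(\im t)^2\}\Big),\qquad|t|\geq1.
\]
The terms with $m<0$ have a bounded sum on $|t|\geq1$. So the entire function $G_+$ formed by the other terms satisfies the same estimate on all of $\bC$.

We now use the classical argument behind Hardy's theorem. Let $\varepsilon>0$. In the first quadrant, the function $(t+i)^{-3n}e^{i\varepsilon t^2}G_+(t)$ is bounded on two thin sectors along the axes, by a constant independent of $\varepsilon$. The remaining sector has opening less than $\pi/2$, so the Phragm\'en--Lindel\"of theorem extends the bound to it. We let $\varepsilon\to0$ and argue in the same way in the other quadrants. It follows that $G_+$ is a polynomial of degree at most $3n$.

Thus, for $m>3n$, the entire function $F_m$ vanishes on $\bR^{k_1}\times\bC^{k_2}\times L$, and hence identically. The estimate \eqref{twobounds} is unchanged if $M$ or $N$ is replaced by its negative, and these replacements permute the roles of $z_1,\dots,z_4$. We conclude that $F_{m,m'}=0$ unless $|m|,|m'|\leq3n$.

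\emph{Each term satisfies the estimates.} Fix $z$ and $s$, and put $\eta=(1-|s|)\la z\ra^{-2}$. The function $\omega_{sM}$ is a sum of non-negative quadratic forms in the five groups of variables, and $\omega_{sM}(z)\leq\pi|z|^2/(1-|s|)$. For real $t,t'\in[1,1+\eta]$ we therefore have
\[
\omega_{sM}(\delta_{t,t'}z)\leq(1+\eta)^2\omega_{sM}(z)\leq\omega_{sM}(z)+3\pi,
\]
and the same holds for $\omega_{sN}(i\,\cdot)$. The function $(tt')^{3n}F(\delta_{t,t'}z)$ is a polynomial of degree at most $6n$ in each of $t,t'$. By Lagrange interpolation, its coefficients satisfy
\[
|F_{m,m'}(z)|\lesssim\eta^{-12n}\max_{t,t'\in[1,1+\eta]}|F(\delta_{t,t'}z)|.
\]
So $F_{m,m'}$ satisfies \eqref{twobounds} with a larger $n$. Taking $s=0$, we see that it is the Bargmann transform of a tempered distribution. By Lemma \ref{lemChar}, this distribution lies in $\cG(M,N)$.
\end{proof}

Let $q_1=|x_1|^2-|x_2|^2$ and $q_2=|x_3|^2-|x_4|^2$, and let $\cF_0$ be the Fourier transform in $x_0$. The hypothesis only controls the sum $q_1+q_2+q_{M_0}$, in which the three terms may cancel. We show next that they can be controlled separately.

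\begin{lemma}\label{lemFlip}
If $f\in\cG(M,N)$ is homogeneous, then the distributions
\[
e^{\pi(s_1q_1+s_2q_2\pm q_{M_0})}f,\qquad e^{\pi(s_1q_1+s_2q_2\pm q_{N_0})}\cF_0f,\qquad s_1,s_2\in[-1,1],
\]
are bounded in one of the norms $\|\cdot\|_{-n}$.
\end{lemma}

\begin{proof}
Let $F=\cB f$ have degree $(m,m')$, and let $M^\sharp$ be obtained from $M$ by reversing the sign of the first block. Given $|s|<1$, take $\tau$ as in \eqref{omegablock} and $t=i\tau^{-1/2}$. Then
\[
tz_1=\tau^{-1/2}(-b_1+ia_1),\qquad t^{-1}z_2=\tau^{1/2}(b_2-ia_2).
\]
Inserting this in \eqref{omegablock} exchanges $\tau$ and $\tau^{-1}$. In other words,
\[
\omega_{sM}(\delta_{t,1}z)=\omega_{sM^\sharp}(z).
\]
We have $F(z)=t^{-m}F(\delta_{t,1}z)$ and $|t|^{\pm1}\lesssim(1-|s|)^{-1/2}$. So \eqref{char} for $M$ implies \eqref{char} for $M^\sharp$, with a larger exponent. By Lemma \ref{lemChar}, $f\in\cG(M^\sharp)$.

The sign of the second block can be reversed in the same way. Hence $e^{\pi(\pm q_1\pm q_2\pm q_{M_0})}f$ is tempered for all eight choices of signs, and the first assertion follows from \eqref{convex}.

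The distribution $\hat f$ is also homogeneous, so the same argument applies to $\hat f$ and $N$. Finally, homogeneity and \eqref{Bprop} give
\[
\cB\hat f(z)=(-i)^{m+m'}F(z_1,-z_2,z_3,-z_4,-iz_0).
\]
Thus $\hat f$ is a multiple of $\cF_0f$, composed with the reflections in $x_2$ and $x_4$. These reflections preserve $q_1$ and $q_2$, and the second assertion follows.
\end{proof}

We can now treat $x_0$ as a parameter. Let $\Phi(z')\in\cS'$ be the Bargmann transform of $f$ in the variables $x'$ only, and set
\[
h(z')=\|\re(z_1z_2^T)\|_*+\|\re(z_3z_4^T)\|_*.
\]
For a separable Hilbert space $\cH$, let $\cE(\cH)$ be the class of entire $\cH$-valued functions of $z'$ such that $\|\Phi(z')\|_\cH\lesssim\la z'\ra^ne^{\pi h(z')}$ for some $n$.

\begin{lemma}\label{lemGrowth}
If $f\in\cG(M,N)$ is homogeneous, then there is $n$ such that $\Phi$ is a homogeneous element of $\cE(\cH)$, with $\cH=\cG^n(M_0,N_0)$.
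\end{lemma}

\begin{proof}
Let $K=s_1I_{k_1,k_2}\oplus s_2I_{k_3,k_4}$, with $|s_1|,|s_2|<1$. We test the distributions of Lemma \ref{lemFlip} on $\varphi_{K,z'}\otimes\psi$, where $\psi$ is a compactly supported smooth function of $x_0$. We use \eqref{basic} in the variables $x'$, together with \eqref{seminorm} and the inequality $\|\varphi\otimes\psi\|_n\leq\|\varphi\|_n\|\psi\|_n$. This gives, for some $n'$,
\begin{equation}\label{vecbound}
\|\Phi(z')\|_{\cH}\lesssim\Big(\frac{\la z'\ra}{1-\|K\|}\Big)^{n'}e^{\omega_K(z')}.
\end{equation}
In particular, $\Phi$ is locally bounded in $\cH$. The functions $\la\Phi(z'),\psi\ra$ are entire, and the functionals $\la\cdot,\psi\ra$ span a dense subspace of the dual of $\cH$. So $\Phi$ is entire with values in $\cH$. It is homogeneous because $\cB f$ is.

Given $z'$, we apply Lemma \ref{lemTrace} to $(z_1,z_2)$ and to $(z_3,z_4)$. We obtain $s_1,s_2,t,t'$ such that
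\[
\omega_K(\delta_{t,t'}z')\leq\pi h(z')+8\pi,
\]
and such that $|t|^{\pm1}$, $|t'|^{\pm1}$ and $(1-\|K\|)^{-1}$ are $O(\la z'\ra^4)$. It remains to use \eqref{vecbound} at the point $\delta_{t,t'}z'$ and the homogeneity of $\Phi$.
\end{proof}

\subsection{Proof of the main result}
The following proposition contains the passage from the matrices of rank one to all matrices.

\begin{proposition}\label{propSuper}
Every homogeneous $\Phi\in\cE(\cH)$ is a finite sum of functions
\begin{equation}\label{super}
P(z')\int_\Omega e^{\pi(z_1\cdot Uz_2+z_3\cdot U'z_4)}u(U,U')\,dU\,dU',
\end{equation}
where $P$ is a polynomial and $u\in L^2(\Omega;\cH)$.
\end{proposition}

\begin{proof}
\emph{Reduction to degree zero.} The function $h$ varies by $O(1)$ on the ball of centre $z'$ and radius $\la z'\ra^{-1}$. By Cauchy's estimates, $\cE(\cH)$ is stable under differentiation. Suppose that $\Phi$ has degree $(m,m')$ with $m>0$. Then $\Phi$ vanishes for $z_1=0$, and
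\[
\Phi(z')=\sum_{j=1}^{k_1}z_{1,j}\int_0^1(\partial_{z_{1,j}}\Phi)(\rho z_1,z_2,z_3,z_4)\,d\rho.
\]
Since $h(\rho z_1,z_2,z_3,z_4)\leq h(z')$, each integral belongs to $\cE(\cH)$, and it has degree $(m-1,m')$. For $m<0$ we use $z_2$ instead, and $m'$ is treated in the same way. By induction, we may assume that the degree is $(0,0)$.

\emph{The scalar case.} Let $G$ be a scalar entire function of degree $(0,0)$ such that
\[
|||G|||^2:=\int|G(z')|^2e^{-2\pi h(z')}\la z'\ra^{-2n}\,dz'\leq1.
\]
All constants below are independent of $G$. The mean value inequality on balls of radius $\la z'\ra^{-1}$ gives $|G(z')|\lesssim\la z'\ra^{n+d}e^{\pi h(z')}$.

Let $\nu=k_1k_2+k_3k_4$, and identify $\bC^\nu$ with $\bC^{k_1\times k_2}\times\bC^{k_3\times k_4}$. If $\nu=0$, then $G$ is constant and there is nothing to prove. Otherwise, consider the map $\zeta(z')=(z_1z_2^T,z_3z_4^T)$. Its image $\mathcal V$ is the set of pairs of matrices of rank at most one, which is an irreducible algebraic variety.

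Each monomial in the Taylor series of $G$ has the same degree in $z_1$ as in $z_2$, and the same degree in $z_3$ as in $z_4$. It is therefore a monomial in the entries of $\zeta(z')$, of half the total degree. We choose one such expression for each monomial. The resulting power series converges on all of $\bC^\nu$, because $G$ is entire. It defines an entire function $\Psi_0$ with $G=\Psi_0\circ\zeta$.

Every point $\zeta\in\mathcal V$ has a preimage $z'$ with $|z'|^2\lesssim|\zeta|$. By \eqref{tracenorm}, $\pi h(z')=H(\re\zeta(z'))$, where $H$ is the support function of $\pi\overline\Omega$. Hence
\[
|\Psi_0(\zeta)|\lesssim\la\zeta\ra^{n+d}e^{H(\re\zeta)},\qquad\zeta\in\mathcal V.
\]
Theorem \ref{thmEP} provides an entire function $\Psi$ with $G=\Psi\circ\zeta$ and $|\Psi(\zeta)|\lesssim\la\zeta\ra^{n'}e^{H(\re\zeta)}$ on $\bC^\nu$. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{HormanderI}, there is a distribution $\mu$ supported in $\overline\Omega$ such that
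\[
\Psi(\zeta)=\la\mu,e^{\pi w\cdot\zeta}\ra,\qquad w=(U,U')\in\bR^\nu.
\]
The bound for imaginary $\zeta$ shows that $\|\mu\|_{H^{-\kappa}(\bR^\nu)}\lesssim1$, for a fixed integer $\kappa>n'+\nu/2$.

The distribution $\mu$ annihilates every $\psi\in H^\kappa(\bR^\nu)$ that vanishes on $\Omega$. Indeed, the dilates $\psi(\rho\,\cdot)$ with $\rho<1$ vanish near $\overline\Omega$, and they converge to $\psi$ as $\rho\to1$. The bounded convex domain $\Omega$ has a Sobolev extension operator \cite[Chapter VI]{Stein}. So $\mu$ defines a functional on $H^\kappa(\Omega)$ of norm $O(1)$. By the Riesz representation theorem,
\[
\la\mu,\psi\ra=\sum_{|\alpha|\leq\kappa}\int_\Omega u_\alpha\,\partial^\alpha\psi\,dw,\qquad\sum_{|\alpha|\leq\kappa}\|u_\alpha\|_{L^2(\Omega)}^2\lesssim1.
\]
We take $\psi(w)=e^{\pi w\cdot\zeta(z')}$ and remove the normalization of $G$. We have proved that
\begin{equation}\label{scalar}
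G(z')=\sum_{|\alpha|\leq\kappa}(\pi\zeta(z'))^\alpha\int_\Omega e^{\pi w\cdot\zeta(z')}u_\alpha(w)\,dw,\qquad\sum_{|\alpha|\leq\kappa}\|u_\alpha\|_{L^2(\Omega)}^2\lesssim|||G|||^2.
\end{equation}

\emph{The general case.} Expand $\Phi=\sum_jG_je_j$ in an orthonormal basis of $\cH$. If $n$ is large enough, then $\sum_j|||G_j|||^2<\infty$. Apply \eqref{scalar} to each $G_j$, and call the coefficients $u_{\alpha,j}$. Then $u_\alpha=\sum_ju_{\alpha,j}e_j$ belongs to $L^2(\Omega;\cH)$, and the representation in \eqref{scalar} holds for $\Phi$. Since $w\cdot\zeta(z')=z_1\cdot Uz_2+z_3\cdot U'z_4$, this is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{corNF}, we may assume that $\hat S$ is the Fourier transform, that $(M,N)$ is in normal form, and that $Q=0$ and $E=I$.

Let $f\in\cG(M,N)$. By Lemma \ref{lemFinite}, it suffices to consider homogeneous $f$. By Lemma \ref{lemGrowth} and Proposition \ref{propSuper}, its partial Bargmann transform is a finite sum of terms \eqref{super}, with $\cH=\cG^n(M_0,N_0)$. By \eqref{Bprop} and \eqref{Bgamma}, such a term is the partial Bargmann transform of
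\[
P\big(x'-\tfrac1{2\pi}\partial_{x'}\big)\int_\Omega\gamma_U\otimes\gamma_{U'}\otimes u(U,U')\,dU\,dU'.
\]
The transform is injective, so \eqref{repr} follows.

For the converse, recall that $\cG(M,N)$ is invariant under the operators $P_j$. So it is enough to consider
$g=\int_\Omega\gamma_U\otimes\gamma_{U'}\otimes u\,dU\,dU'$ with $u\in L^2(\Omega;\cG^n(M_0,N_0))$. For every $|s|<1$, \eqref{omegablock} gives
\[
\pi\re(z_1\cdot Uz_2)\leq\pi(|a_1||a_2|+|b_1||b_2|)\leq\omega_{sI_{k_1,k_2}}(z_1,z_2),
\]
and the same holds for the second block. We apply the ``only if'' part of Lemma \ref{lemChar} to $u(U,U')$ and integrate over $\Omega$. This shows that $\cB g$ satisfies \eqref{char}, and so $g\in\cG(M)$. The same argument applies to
$\hat g=\int_\Omega\gamma_{-U}\otimes\gamma_{-U'}\otimes\hat u\,dU\,dU'$ and $N$. Hence $g\in\cG(M,N)$.
\end{proof}

\subsection{Examples}

\subsubsection{Semidefinite weights}
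If $M$ and $N$ are positive-semidefinite, then $k_2=k_3=k_4=0$ and $\Omega$ is a point. Formula \eqref{repr} becomes
\[
e^{i\pi Qx\cdot x}f(Ex)=\sum_{j=1}^JP_j(x_1)e^{-\pi|x_1|^2}u_j(x_0),\qquad u_j\in\cG(M_0,N_0),
\]
with polynomials $P_j$. This is the tempered form of the equality case in \cite{CGM}. It also covers the situation in which only some of the non-zero eigenvalues of $MB^TNB$ are equal to $1$, the others being smaller.

\subsubsection{Fractional Fourier transforms}
Let $\hat S$ be the fractional Fourier transform with angles $\vartheta_1,\dots,\vartheta_d$, so that $B=\diag(\sin\vartheta_j)$. Let $M=\diag(\alpha_j)$ and $N=\diag(\beta_j)$, with $\alpha_j=\beta_j=0$ whenever $\sin\vartheta_j=0$. The eigenvalues of $MB^TNB$ are $\lambda_j=\alpha_j\beta_j\sin^2\vartheta_j$, and Theorem \ref{main} applies exactly when $|\lambda_j|\leq1$ for all $j$. The numbers $k_1,k_2,k_3,k_4$ count the indices with $|\lambda_j|=1$ for which $(\alpha_j,\beta_j)$ has the signs $(+,+)$, $(-,-)$, $(+,-)$, $(-,+)$, respectively. A continuous family of Gaussians occurs in \eqref{repr} if and only if $k_1k_2+k_3k_4>0$.

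\section{Dynamical versions of the equality case}\label{secDyn}

\subsection{Quadratic Hamiltonians}
Consider a real quadratic Hamiltonian on $\bR^{2d}$, and let $H^w$ be its Weyl quantization. The solution of
\begin{equation}\label{schr}
\frac i{2\pi}\partial_tu=H^wu,\qquad u(0)=u_0\in\cS'(\rd),
\end{equation}
is $u(t)=\hat S_tu_0$, where $S_t$ is the Hamiltonian flow, see \cite{Folland}. Let $B_t$ be the upper right block of $S_t$. Theorem \ref{main} immediately gives the following.

\begin{theorem}
Let $M,N\in\Sym(d,\bR)$ satisfy \eqref{compat} with $B=B_{t_1}$, and assume that $MB_{t_1}^TNB_{t_1}$ is power bounded. The solution of \eqref{schr} satisfies $u(0)\in\cG(M)$ and $u(t_1)\in\cG(N)$ if and only if $f=u_0$ has the form \eqref{repr}, with the data associated with $S_{t_1}$.
\end{theorem}

\subsection{The non-elliptic Schr\"odinger equation}
Let $x=(x_1,x_2)\in\bR^k\times\bR^l$ and $q(x)=|x_1|^2-|x_2|^2$. The Hamiltonian $q(\xi)/2$ gives
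\begin{equation}\label{hyp}
i\partial_tu=-\frac1{4\pi}(\Delta_{x_1}-\Delta_{x_2})u.
\end{equation}
Here critical decay at two times determines the decay at all times.

\begin{corollary}
A solution of \eqref{hyp} satisfies $u(0),u(1)\in\cG(I_{k,l})$ if and only if $e^{i\pi q}u(0)$ has the form \eqref{reprIntro}. In this case
\[
u(t)\in\cG\Big(\frac{I_{k,l}}{t^2+(1-t)^2}\Big),\qquad t\in\bR.
\]
\end{corollary}

\begin{proof}
Put $M=I_{k,l}$ and $g=e^{i\pi q}u(0)$. The projection of the operator $g\mapsto u(t)$ has the first block row
\[
\big((1-t)I,\,tM\big)=\ell\,(\cos\theta\,I,\,\sin\theta\,M),\qquad\ell^2=t^2+(1-t)^2,
\]
for a suitable $\theta$. Hence $u(t,x)$ is a constant times a chirp times $(\mathcal R_\theta g)(x/\ell)$. Here $\mathcal R_\theta$ is the fractional Fourier transform defined by
\[
\cB\mathcal R_\theta g(z_1,z_2)=\cB g(e^{-i\theta}z_1,e^{i\theta}z_2).
\]
For $t=1$ we have $\ell=1$ and $\mathcal R_{\pi/2}g(x)=\hat g(Mx)$. So the hypothesis says that $g\in\cG(M,M)$, and the first claim follows from Theorem \ref{thmIntro}. The operator $\mathcal R_\theta$ acts as a scalar on each homogeneous distribution. By Lemma \ref{lemFinite}, it preserves $\cG(M,M)$, which gives the second claim.
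\end{proof}

\appendix

\section{}
Criteria for the existence of Gaussian solutions, for non-degenerate forms, are discussed in \cite{Demange}. We give a proof that includes degenerate forms.

\begin{lemma}\label{lemNF}
For $M,N\in\Sym(d,\bR)$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $\cG(M,N)$ contains a Gaussian.
\item[$(ii)$] There is $E\in\GL(d,\bR)$ such that $\|E^TME\|\leq1$ and $\|E^{-1}NE^{-T}\|\leq1$.
\item[$(iii)$] $MN$ is power bounded.
\end{itemize}
In this case $E$ can be chosen so that $(E^TME,E^{-1}NE^{-T})$ is in the normal form \eqref{NF}.
\end{lemma}

\begin{proof}
Let $Z=X+iY$ with $X>0$. The Gaussian $e^{-\pi Zx\cdot x}$ lies in $\cG(M,N)$ if and only if
\begin{equation}\label{gausscond}
\pm M\leq X,\qquad\pm N\leq\re(Z^{-1})=(X+YX^{-1}Y)^{-1}.
\end{equation}
The last matrix is at most $X^{-1}$. So $(i)$ implies $(ii)$, with $E=X^{-1/2}$. Conversely, if $(ii)$ holds, then $Z=(EE^T)^{-1}$ satisfies \eqref{gausscond}. Also, $(ii)$ implies $(iii)$, because $MN$ is then similar to a contraction.

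Assume $(iii)$. The matrix $T=\left(\begin{smallmatrix}0&N\\M&0\end{smallmatrix}\right)$ is power bounded, since $T^2=NM\oplus MN$. By the real Jordan form, there is $\Gamma>0$ with $T^T\Gamma T\leq\Gamma$. Let $\Gamma_1,\Gamma_2$ be the diagonal blocks of $\Gamma$. The diagonal blocks of this inequality are
\[
M\Gamma_2M\leq\Gamma_1,\qquad N\Gamma_1N\leq\Gamma_2.
\]
Let $E$ be the positive square root of $\Gamma_1^{-1/2}(\Gamma_1^{1/2}\Gamma_2\Gamma_1^{1/2})^{1/2}\Gamma_1^{-1/2}$. Then $E^2\Gamma_1E^2=\Gamma_2$, and we put $\Lambda=E\Gamma_1E=E^{-1}\Gamma_2E^{-1}$. The matrices $M'=EME$ and $N'=E^{-1}NE^{-1}$ satisfy $M'\Lambda M'\leq\Lambda$ and $N'\Lambda N'\leq\Lambda$. So their spectral radii are at most $1$. They are symmetric, and $(ii)$ follows.

Finally, let $\|M\|,\|N\|\leq1$. The four spaces $\ker(M\mp I)\cap\ker(N\mp I)$, with independent signs, are mutually orthogonal and invariant under $M$ and $N$. Let $M_0,N_0$ be the restrictions to the orthogonal complement of their sum. Suppose that $M_0N_0v=\epsilon v$, with $v\neq0$ and $\epsilon=\pm1$, and put $w=N_0v$. Then $|v|=|M_0w|\leq|w|\leq|v|$, so that $N_0^2v=v$ and $M_0^2w=w$. It follows that
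\[
N_0(v\pm w)=\pm(v\pm w),\qquad M_0(v\pm w)=\pm\epsilon(v\pm w).
\]
One of the vectors $v\pm w$ is non-zero, and it lies in one of the four spaces. This is a contradiction. So an orthogonal change of basis gives \eqref{NF}.
\end{proof}

\begin{lemma}\label{lemAllGauss}
The Gaussians in $\cG(I_{k,l},I_{k,l})$ are the functions $\gamma_U$, $U\in\Omega_{k,l}$, up to normalization.
\end{lemma}

\begin{proof}
The functions $\gamma_U$ belong to this space by the last part of the proof of Theorem \ref{main}, applied to a single $U$. Conversely, assume \eqref{gausscond} with $M=N=I_{k,l}$. Then $\det X\geq1$ and $\det(X+YX^{-1}Y)\leq1$, so $Y=0$ and $\det X=1$. The symmetric contraction $X^{-1/2}MX^{-1/2}$ has determinant $\pm1$, and is therefore an involution. This means that $MXM=X^{-1}$. Hence $W=(I-X)(I+X)^{-1}$ satisfies $MWM=-W$ and $\|W\|<1$. So $W=W_U$ for some $U\in\Omega_{k,l}$.
\end{proof}

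\section{}
Here we show that optimizing the weight \eqref{omegablock} over $s$ and over the dilations yields the support function of the matrix ball.

\begin{lemma}\label{lemTrace}
For every $z=(z_1,z_2)\in\bC^k\times\bC^l$, there are $t\in\bC\setminus\{0\}$ and $s\in(-1,1)$ such that $|t|^{\pm1}\leq2\la z\ra$, $(1-|s|)^{-1}\leq4\la z\ra^4$ and
\[
\omega_{sI_{k,l}}(tz_1,t^{-1}z_2)\leq\pi\|\re(z_1z_2^T)\|_*+4\pi.
\]
\end{lemma}

\begin{proof}
For $\theta\in\bR$, write $e^{i\theta}z_1=a_1+ib_1$ and $e^{-i\theta}z_2=a_2+ib_2$. Then $\re(z_1z_2^T)=a_1a_2^T-b_1b_2^T$ for every $\theta$. The continuous function
\[
\Delta(\theta)=(a_1\cdot b_1)|a_2||b_2|+(a_2\cdot b_2)|a_1||b_1|
\]
satisfies $\Delta(\theta+\pi/2)=-\Delta(\theta)$. So we can fix $\theta$ with $\Delta(\theta)=0$. We claim that
\begin{equation}\label{traceeq}
|a_1||a_2|+|b_1||b_2|\leq\|a_1a_2^T-b_1b_2^T\|_*.
\end{equation}
This is clear if one of the four vectors vanishes. Otherwise, the pairs of unit vectors
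\[
\big(a_2/|a_2|,\ b_2/|b_2|\big)\qquad\text{and}\qquad\big(a_1/|a_1|,\ -b_1/|b_1|\big)
\]
have the same Gram matrix. Hence a partial isometry $U$ maps the first pair to the second. Using this $U$ in \eqref{tracenorm} gives \eqref{traceeq}.

Let $\eta=\la z\ra^{-1}$, and define $\rho,\tau>0$ by
\[
\tau\rho^2=\frac{|a_2|+\eta}{|a_1|+\eta},\qquad\rho^2=\frac{|b_2|+\eta}{|b_1|+\eta}.
\]
Both quotients and their reciprocals are at most $2\la z\ra^2$. Take $t=\rho e^{i\theta}$ and $s=(1-\tau)/(1+\tau)$. The bounds on $t$ and $s$ follow, since $1-|s|\geq\min\{\tau,\tau^{-1}\}$. By \eqref{omegablock},
\begin{align*}
\pi^{-1}\omega_{sI_{k,l}}(tz_1,t^{-1}z_2)&\leq(|a_1|+\eta)(|a_2|+\eta)+(|b_1|+\eta)(|b_2|+\eta)\\
&\leq|a_1||a_2|+|b_1||b_2|+4.
\end{align*}
Together with \eqref{traceeq}, this proves the lemma.
\end{proof}

\end{document}
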